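\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\la}{\lambda}
\newcommand{\W}{\widehat W}
\newcommand{\KT}{\widehat{\mathrm{KT}}}
\newcommand{\ca}{{\cap}}
\newcommand{\cu}{{\cup}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[Affine BMW algebras and tangles]{Affine Birman--Wenzl--Murakami algebras as tangle algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodman and Hauschild proved that the affine Birman--Wenzl--Murakami algebra is isomorphic to the Kauffman tangle algebra of the solid torus, and that it is free over every ground ring, with an explicit basis. We give a short proof. It uses neither the Morton--Wassermann theorem on ordinary BMW algebras nor Turaev's computation of the skein module of the solid torus, and it yields both as special cases.
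\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our aim is a short proof of the main theorem of Goodman and Hauschild \cite{GH}. It says that, over any ground ring, the affine Birman--Wenzl--Murakami (BMW) algebra $\W_n$ is isomorphic to the algebra $\KT_n$ of framed tangles in the solid torus modulo the Kauffman relations. It also says that these algebras are free, with a basis of ordinary tangles multiplied on both sides by Laurent monomials. The precise statement is Theorem~\ref{main}.

The ordinary BMW algebras go back to \cite{BW,Mu}. Morton and Traczyk \cite{MT} found a basis for their tangle counterparts, and Morton and Wassermann \cite{MW} showed that the two families coincide. The affine presentation is due to H\"aring-Oldenburg \cite{HO}. The proof in \cite{GH} has three main ingredients. The first is the Morton--Wassermann theorem, which is proved by carrying out a long series of isotopies using only the defining relations. The second is a multiple induction describing $\W_n$ as a $\W_{n-1}$-bimodule. The third is a Gram determinant, formed with the Markov trace and the affine Brauer algebra, which depends on Turaev's theorem \cite{T3} on links in the solid torus. Later work treats the cyclotomic quotients, either starting from this theorem \cite{GHM} or by further calculation with the relations \cite{WY}. Gao, Rui and Song \cite{GRS} prove a categorical version of the basis theorem by means of modules over quantum groups.

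The present proof needs only one substantial consequence of the defining relations, namely $\W_ne_{n-1}=\W_{n-1}e_{n-1}$. This takes a few lines once one knows that in the affine Hecke algebra the last braid generator never has to be used more than twice. By induction on $n$, the left and right ideals generated by $e_{n-1}$ are then copies of spaces of tangles. So a tangle that is cut into two halves along a level with fewer than $n$ strands can be lifted to $\W_n$ one half at a time, and the lift does not change when a piece is moved from one half to the other. All the straightening can therefore be done with tangles. Linear independence comes from one weighted trace.

Sections~2 and~3 set up the two algebras, and Section~3 contains all the calculation with generators and relations. Section~4 gives the basis of the tangle algebra, and Section~5 the isomorphism. Apart from Reidemeister's theorem and elementary facts about reduced words, the only result we quote is the existence of the orthogonal $R$-matrix (Theorem~\ref{RT}).

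Several of the ideas have earlier sources. Descending diagrams are used as in \cite{MT}. The transport argument in Lemma~\ref{straighten} and the plan of Proposition~\ref{span} follow \cite{GH}. The statement of Proposition~\ref{ideal} is also in \cite{GH} (compare \cite{BW,HO,WY}); our proof works with conjugates $gag^{-1}$, a device familiar from Markov traces of type $B$ \cite{La}. Morton and Wassermann already used the isomorphism on fewer strands to replace algebra by geometry. The closest relative of Section~5 is the description of the ideal generated by $e_{n-1}$ as a tensor product by Goodman and Graber \cite{GG}. They take the tangle realization as known and prove cellularity, whereas we use the idea to prove the tangle realization. Finally, letting the rank of an orthogonal group tend to infinity is an argument found in \cite{MW,GRS}, and cutting an annulus to obtain a trace is standard; see for instance \cite{MS,KLW}.

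\section{The affine Kauffman tangle algebra}

Throughout, $S$ is a commutative unital ring with elements $\la,z,\delta,q_1,q_2,\dots$ such that $\la$ and $\delta$ are invertible and
\[
\la^{-1}-\la=z(\delta-1).
\]

\subsection{Tangles in the solid torus}
Let $\Sigma$ be an annulus and $I=[0,1]$. The hole in $\Sigma\times I$ is drawn as a vertical \emph{flagpole}. A \emph{$(k,n)$-tangle} is an isotopy class of framed unoriented tangles in $\Sigma\times I$ with $k$ endpoints $1,\dots,k$ at the top and $n$ endpoints $\bar1,\dots,\bar n$ at the bottom, lined up to the right of the flagpole. In a product $ab$, the tangle $b$ is placed above $a$. Diagrams carry the blackboard framing. A diagram is \emph{ordinary} if it lies entirely to the right of the flagpole.

We use the following elementary tangles, with any number of further vertical strands.
\begin{itemize}
\item $G_i$ crosses strands $i$ and $i+1$, the over-strand running from upper right to lower left.
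\item $\ca_i$ joins the bottom points $\bar i$ and $\overline{i+1}$, and $\cu_i$ joins the top points $i$ and $i+1$. We put $E_i=\ca_i\cu_i$.
\item In $X_1$ the first strand, going down, passes in front of the flagpole and returns behind it.
\end{itemize}
For $r\ge1$ let $\Theta_r$ be the closed curve $\cu_1X_1^r\ca_1$.

\begin{definition}
$K(k,n)$ is the free $S$-module on the $(k,n)$-tangles, modulo the following local relations.
\begin{enumerate}
\item[(K1)] $G_i-G_i^{-1}=z(E_i-1)$.
\item[(K2)] A curl may be removed at the cost of a factor $\la^{\pm1}$, the sign being such that $G_i\ca_i=\la^{-1}\ca_i$.
\item[(K3)] A trivial circle may be replaced by the factor $\delta$.
\item[(K4)] A copy of $\Theta_r$ lying close to the flagpole, apart from the rest of the tangle, may be replaced by the factor $q_r$.
\end{enumerate}
The \emph{affine Kauffman tangle algebra} is $\KT_n=K(n,n)$.
\end{definition}

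By Reidemeister's theorem and (K2), one may equally well start from regular isotopy classes of diagrams with a flagpole, as is done in \cite{GH}.

\begin{lemma}\label{slice}
Up to a power of $\la$, every tangle is a product of the tangles $X_1^{\pm1}$, $G_i^{\pm1}$, $\ca_i$, $\cu_i$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the vertical disc in $\Sigma\times I$ that extends leftwards from the flagpole. Make the tangle meet $\Delta$ transversally, at distinct heights. The complement of $\Delta$ is a ball. Within it, push the whole tangle to the right of the flagpole, except for one short arc through each point of intersection with $\Delta$, which is drawn tight around the flagpole. Each such arc becomes a copy of $X_1^{\pm1}$. Now slice the diagram by height.
\end{proof}

\subsection{The elements $X_j$}
Put $X_{j+1}=G_jX_jG_j$. In $X_j$, the $j$th strand makes one loop around the flagpole and the $j-1$ strands on its left. These loops are nested, so the $X_j$ commute, and we write $X^\mu=X_1^{\mu_1}\cdots X_n^{\mu_n}$ for $\mu\in\Z^n$. There are three rules for moving a loop.
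\begin{enumerate}
\item[(L1)] $X_j^{\pm1}$ slides past any $G_i^{\pm1}$, $\ca_i$ or $\cu_i$ that does not involve its strand. The index $j$ changes by $2$ on passing a cap or cup to its left.
\item[(L2)] $G_iX_i=X_{i+1}G_i^{-1}$ and $X_iG_i=G_i^{-1}X_{i+1}$.
\item[(L3)] $X_iX_{i+1}\ca_i=\la^{-2}\ca_i$ and $\cu_iX_iX_{i+1}=\la^{-2}\cu_i$.
\end{enumerate}
Rule (L1) is an isotopy and (L2) is the definition. For (L3), write $X_iX_{i+1}=(X_iG_iX_iG_i^{-1})G_i^2$. In the first factor, strands $i$ and $i+1$ make the loop in parallel, so a cap or cup retracts along them. The second factor gives $\la^{-2}$ by (K2).

\subsection{Standard families}
A \emph{$(k,n)$-connector} is a partition of the $k+n$ endpoints into pairs. Every diagram determines a connector. An ordinary diagram is \emph{reduced} if it has no closed strands, no strand crosses itself, and any two strands cross at most once. Every connector has a reduced diagram, as one sees by drawing chords in a disc. In a reduced diagram two strands cross only if their endpoints alternate around the boundary. Hence no ordinary diagram with the same connector has fewer crossings.

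\begin{definition}
For each $(k,n)$-connector $d$, choose a reduced diagram $T_d$ and mark one endpoint of each of its strands. The resulting \emph{standard family} in $K(k,n)$ consists of the elements
\[
X^\mu T_dX^\nu\qquad(\mu\in\Z^n,\ \nu\in\Z^k),
\]
where $\mu_j=0$ unless $\bar j$ is marked, and $\nu_j=0$ unless $j$ is marked.
\end{definition}

We shall prove that every standard family is a basis. The freedom of choice in this definition will be used more than once.

Order the endpoints by $1<\dots<k<\bar n<\dots<\bar1$, and call the smaller endpoint of a strand its \emph{initial point}. Traverse the strands of an ordinary diagram in the order of their initial points, starting from those points, and then traverse the closed strands. The diagram is \emph{descending} if every crossing is first met on its over-strand. In that case the strands can be placed in separate layers parallel to the page, and each is unknotted in its layer. So, up to a factor $\la^a\delta^b$, a descending diagram is determined in $K(k,n)$ by its connector. Two descending diagrams with the same connector and with no closed strands or self-crossings are isotopic layer by layer, and hence equal.

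Let $\mathcal B$ be the standard family in $\KT_n$ for which each $T_d$ is descending and the initial points are marked. By the last remark, $\mathcal B$ is the basis of \cite{GH}.

\section{The affine Birman--Wenzl--Murakami algebra}

\subsection{Generators and relations}

\begin{definition}
$\W_n$ is the $S$-algebra with invertible generators $x_1,g_1,\dots,g_{n-1}$ and further generators $e_1,\dots,e_{n-1}$, subject to the following relations. (For $n=0$ it is $S$.)
\begin{enumerate}
\item[(W1)] $g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1}$ and $x_1g_1x_1g_1=g_1x_1g_1x_1$.
\item[(W2)] $g_i$ and $e_i$ commute with $g_j$ and $e_j$ if $|i-j|\ge2$, and with $x_1$ if $i\ge2$.
\item[(W3)] $e_ie_{i\pm1}e_i=e_i$, \ $g_ig_{i\pm1}e_i=e_{i\pm1}e_i$, \ $e_ig_{i\pm1}g_i=e_ie_{i\pm1}$.
\item[(W4)] $g_i-g_i^{-1}=z(e_i-1)$.
\item[(W5)] $e_i^2=\delta e_i$, \ $g_ie_i=e_ig_i=\la^{-1}e_i$, \ $e_ig_{i\pm1}e_i=\la e_i$.
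\item[(W6)] $e_1x_1^re_1=q_re_1$ for $r\ge1$.
\item[(W7)] $x_1g_1x_1e_1=e_1x_1g_1x_1=\la^{-1}e_1$.
\end{enumerate}
\end{definition}

The tangles $X_1,G_i,E_i$ satisfy these relations: (W1)--(W3) are isotopies, (W4)--(W6) come from (K1)--(K4), and (W7) comes from (L3) and (K2). So there is a homomorphism
\[
\varphi:\W_n\to\KT_n,\qquad x_1\mapsto X_1,\quad g_i\mapsto G_i,\quad e_i\mapsto E_i .
\]
Reversing words preserves the relations, and so defines an anti-automorphism of $\W_n$.

For $1\le m\le n$, let $C_m\subseteq\W_n$ be the subalgebra generated by $x_1^{\pm1}$ and the $g_i^{\pm1},e_i$ with $i<m$. Let $C_0=S\cdot1$. Then $C_m$ is a homomorphic image of $\W_m$, and $C_{m-1}$ commutes with $g_m$ and $e_m$. For $m\ge2$, let $J_m$ be the ideal of $C_m$ generated by $e_{m-1}$. By (W3), it contains $e_1,\dots,e_{m-1}$.

\subsection{The Hecke quotient}
Put $x_{j+1}=g_jx_jg_j$, so that $\varphi(x_j)=X_j$. The braid relations show, as usual, that $x_j$ commutes with $g_i$ for $i\ne j-1,j$. Also $x_1$ commutes with $x_2$ by (W1), and hence with every $x_j$. It follows that the $x_j$ commute with one another. Let $P_m$ be the algebra generated by $x_1^{\pm1},\dots,x_m^{\pm1}$.

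Let $i<m$. Modulo the $P_m$-bimodule $P_m+P_me_iP_m$ we have $g_i\equiv g_i^{-1}$, so $g_ix_i\equiv x_{i+1}g_i$ and $g_ix_{i+1}\equiv x_ig_i$. Therefore
\begin{equation}\label{gP}
g_i^{\pm1}P_m\subseteq P_mg_i+P_m+P_me_iP_m .
\end{equation}
For $w\in\mathfrak S_m$, let $g_w$ be the product of the $g_i$ along a reduced word for $w$. By the braid relations it does not depend on the word.

\begin{lemma}\label{hecke}
Let $m\ge2$, and write $C=C_{m-1}$ and $g=g_{m-1}$. Then:
\begin{enumerate}
\item $C_m=J_m+\sum_wP_mg_w=J_m+\sum_wg_wP_m$.
\item $C_m=J_m+C+CgC+CgCg^{-1}C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $C_m/J_m$, where $g_i^{-1}=g_i+z$. There the span of the $g_w$ is an algebra. By \eqref{gP}, $\sum_wP_mg_w$ is a left ideal containing $1$. This and word reversal give (1).

Let $Z=C+CgC+CgCgC$. This space is unchanged if any of the letters $g$ is replaced by $g^{-1}$. The element $x_m$ commutes with the image of $C$, and
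\[
x_m^{\pm1}=g^{\pm1}x_{m-1}^{\pm1}g^{\pm1},\qquad
x_mg^{-1}=gx_{m-1},\qquad
x_m^{-1}g=g^{-1}x_{m-1}^{-1}.
\]
Hence $x_m^{\pm1}Z\subseteq Z$. As $P_{m-1}\subseteq C$, we get $P_mZ\subseteq Z$. Every $w$ has a reduced word in which the last generator occurs at most once, so $g_w\in Z$. Now (2) follows from (1).
\end{proof}

\subsection{The left ideal generated by $e_m$}

\begin{proposition}\label{ideal}
For $1\le m<n$,
\[
C_{m+1}e_m=C_me_m,\qquad e_mC_{m+1}=e_mC_m,\qquad e_mC_me_m\subseteq C_{m-1}e_m .
\]
\end{proposition}

\begin{proof}
We show by induction on $m$ that
\begin{equation}\label{goal}
g_mC_me_m\subseteq C_me_m,\qquad e_mC_me_m\subseteq C_{m-1}e_m .
\end{equation}
With (W4), this makes $C_me_m$ a left ideal of $C_{m+1}$, which is the first equality. The second follows by word reversal.

Let $m=1$, and write $x,g,e$ for $x_1,g_1,e_1$. By (W5) and (W7), we have $gxe=\la^{-1}x^{-1}e$ and $x_2x^ke=\la^{-2}x^{k-1}e$ for $k\in\Z$. For $r\ge1$,
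\[
gx^{r+1}e=x_2g^{-1}x^re=x_2\,(gx^re-zq_re+zx^re).
\]
Induction on $r$ gives
\[
gx^re\in\la^{1-2r}x^{-r}e+\sum_{|k|<r}Sx^ke\qquad(r\ge1).
\]
Thus $C_1e$ is spanned by the elements $x^re$ and $gx^re$ with $r\ge0$. Left multiplication by $e$ sends these into $Se$, by (W5) and (W6). Left multiplication by $g$ keeps them in $C_1e$, since $g^2=1-zg+\la^{-1}ze$. This proves \eqref{goal} for $m=1$.

Let $m\ge2$, and write $C=C_{m-1}$, $g=g_{m-1}$, $e=e_{m-1}$. By induction $C_me=Ce$ and $eC_m=eC$, so $J_m=CeC$. By Lemma~\ref{hecke}(2), $C_m$ is generated as a $C$-bimodule by $1$, $e$, $g$ and the elements $gag^{-1}$ with $a\in C$. Since $C$ commutes with $g_m$ and $e_m$, it is enough to check \eqref{goal} on these generators. From (W3) and (W5) we obtain
\begin{align*}
g_me_m&=\la^{-1}e_m, & g_mee_m&=g^{-1}e_m, & g_mge_m&=ee_m,\\
e_me_m&=\delta e_m, & e_mee_m&=e_m, & e_mge_m&=\la e_m .
\end{align*}
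This settles $1$, $e$ and $g$. For $a\in C$, the induction hypothesis provides $b,b'\in C$ with $gae=be$ and $eae=b'e$. We have $(gag^{-1})e_m=gag_mee_m=gg_maee_m$, and therefore
\begin{align*}
g_m(gag^{-1})e_m&=gg_m(gae)e_m=gb\,g_mee_m=(gbg^{-1})e_m,\\
e_m(gag^{-1})e_m&=e_m(eae)e_m=b'e_mee_m=b'e_m .\qedhere
\end{align*}
\end{proof}

\section{Freeness of the affine Kauffman tangle algebra}

\subsection{Spanning}
Let $M_c\subseteq K(k,n)$ be the span of the elements $X^\mu TX^\nu$ in which $T$ is an ordinary diagram with at most $c$ crossings. Put $M_{-1}=0$ and $M=\bigcup_cM_c$. By (K1), switching a crossing of such a $T$ does not change $X^\mu TX^\nu$ modulo $M_{c-1}$.

\begin{lemma}\label{straighten}
Every standard family spans $M$.
\end{lemma}

\begin{proof}
We show that the family spans $M_c$ modulo $M_{c-1}$. Let $T$ be an ordinary diagram with $c$ crossings and connector $d$. The diagram $T_d$ has at most $c$ crossings. Both diagrams can be made descending by switching crossings, so $T$ is congruent to a multiple of $T_d$ modulo $M_{c-1}$. It remains to move the loops in $X^\mu T_dX^\nu$ to the marked endpoints.

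For an endpoint $y$, let $X_y$ be the operator of right multiplication by $X_j$ if $y=j$, and of left multiplication by $X_j$ if $y=\bar j$. These operators are invertible, commute with one another, and preserve $M_{c-1}$. Let a strand of $T_d$ have endpoints $y$ and $y'$. Slide a loop along it from $y$ to $y'$, using (L1)--(L3). At a maximum or minimum the loop is inverted and a power of $\la$ appears. At a crossing, (L2) or its inverse lets the loop through and switches the crossing, provided that the crossing has the appropriate sign. The strand meets each crossing only once, so we can arrange all these signs in advance. As switches do not matter modulo $M_{c-1}$,
\[
X_y(T_d)\equiv\la^aX_{y'}^{\pm1}(T_d)\pmod{M_{c-1}}
\]
for some $a$. Hence any power of $X_y$ can be traded for a power of $X_{y'}$.
\end{proof}

\begin{proposition}\label{span}
$M=K(k,n)$ for all $k$ and $n$.
\end{proposition}

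\begin{proof}
The identity tangles lie in $M$. By Lemma~\ref{slice}, it suffices to show that the spaces $M$, for all $k$ and $n$ together, are stable under left multiplication by elementary tangles. This is clear for all the $X_j^{\pm1}$, and for $\ca_i$ it follows from (L1). We treat $\cu_i$ and $G_i^{\pm1}$ by induction on $i$. By \eqref{gP}, stability under $G_i^{\pm1}$ follows from stability under $E_i=\ca_i\cu_i$. So we need only consider $\cu_i$.

Choose a standard family as follows. If $d$ does not join $\bar i$ to $\overline{i+1}$, leave both points unmarked. If it does, take $T_d$ of the form $\ca_iT'$ and mark $\bar i$. By Lemma~\ref{straighten}, it suffices to apply $\cu_i$ to the members of this family. In the first case, (L1) gives
\[
\cu_iX^\mu T_dX^\nu=X^{\mu'}(\cu_iT_d)X^\nu\in M .
\]
In the second case it gives
\[
\cu_iX^\mu T_dX^\nu=X^{\mu'}(\cu_iX_i^r\ca_i)\,T'X^\nu,\qquad r=\mu_i .
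\]
By Proposition~\ref{ideal}, $e_ix_i^re_i=be_i$ for some $b\in C_{i-1}$. Apply $\varphi$, multiply by $\cu_i$ on the left and by $\ca_i$ on the right, and cancel $\delta^2$. This shows that $\cu_iX_i^r\ca_i$ is a linear combination of words in $X_1^{\pm1}$ and the $G_j^{\pm1},E_j$ with $j\le i-2$. These preserve $M$ by induction.
\end{proof}

\subsection{Linear independence}
We use the tangle invariant given by the $R$-matrix and the invariant form of the vector representation of $U_t(\mathfrak{so}_{2N})$. Let $V$ be the free $\Z[t^{\pm1}]$-module with basis $v_a$, $a=\pm1,\dots,\pm N$. Let $h_1,\dots,h_N$ be indeterminates, put $h_{-a}=h_a^{-1}$, and let $h$ be the diagonal operator $v_a\mapsto h_av_a$.

\begin{theorem}[\cite{T1,T2,RT}]\label{RT}
Let $N\ge3$. To each ordinary framed $(k,n)$-tangle $T$ one can assign a $\Z[t^{\pm1}]$-linear map $F(T):V^{\otimes k}\to V^{\otimes n}$, depending only on the isotopy class of $T$, so that stacking corresponds to composition, juxtaposition corresponds to tensor product, and the following hold.
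\begin{enumerate}
\item $F$ respects {\rm(K1)--(K3)} with the parameters
\[
\la=t^{2N-1},\qquad z=t^{-1}-t,\qquad \delta=1+\frac{t^{2N-1}-t^{1-2N}}{t-t^{-1}}.
\]
\item $F(T)$ preserves weights, that is, $h^{\otimes n}F(T)=F(T)h^{\otimes k}$.
\item At $t=1$, a crossing acts as the flip of two tensor factors, $F(\ca)=\sum_av_a\otimes v_{-a}$, and $F(\cu)$ sends $v_a\otimes v_b$ to $1$ if $b=-a$ and to $0$ otherwise.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{basis}
Every standard family is an $S$-basis of $K(k,n)$.
\end{theorem}

\begin{proof}
The family spans, by Lemma~\ref{straighten} and Proposition~\ref{span}. Since $K(k,n)$ is defined by generators and relations, it commutes with change of ground ring. So it suffices to prove independence for $S=\Lambda[q_1,q_2,\dots]$, where the $q_r$ are indeterminates and
\[
\Lambda=\Z[\la^{\pm1},z,\delta^{\pm1}]\big/\big(\la^{-1}-\la-z(\delta-1)\big).
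\]

Let $\rho_N:\Lambda\to\Q(t)$ be the specialization in Theorem~\ref{RT}(1). A non-zero $c\in\Lambda$ satisfies $\rho_N(c)\ne0$ for all large $N$. Indeed, $z$ is not a zero divisor in $\Lambda$, because it is a prime that does not divide the defining relation. For suitable $a$ and $b$, the element $z^a\delta^bc$ is therefore a non-zero polynomial in $\la^{\pm1}$ and $z$. After the substitution $z=t^{-1}-t$, it vanishes for only finitely many values of $\la$ in $\Q(t)$.

\emph{A weighted trace.} Write $k+n=2p$; if $k+n$ is odd, there are no tangles. Slide the endpoints, once and for all, to the outer wall of $\Sigma\times I$, keeping away from the flagpole and from the disc $\Delta$ of Lemma~\ref{slice}. Looking down the flagpole, we can now draw each tangle as a diagram $D$ on $\Sigma$ with $2p$ endpoints on the outer circle. Cut $\Sigma$ along the radius that lies under $\Delta$. Lay it out as a rectangle whose top and bottom are the two sides of the cut and whose left side is the inner circle. Lead the $2p$ endpoints from the right side down to the bottom. If $D$ meets the cut $m$ times, the result is an ordinary $(m,m+2p)$-diagram $D^\circ$. Define
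\[
\Phi(D)=\operatorname{Tr}_{V^{\otimes m}}\big(F(D^\circ)\,h^{\otimes m}\big)\ \in\ V^{\otimes2p}[h_1^{\pm1},\dots,h_N^{\pm1}],
\]
the partial trace over the strands that were cut.

Framed Reidemeister moves away from the cut do not change $F(D^\circ)$. Moving a crossing, cap or cup across the cut moves one factor from the top of $D^\circ$ to the bottom, or back. This does not change $\Phi(D)$, by Theorem~\ref{RT}(2) and cyclicity of the trace. So $\Phi$ is an invariant of tangles, and by Theorem~\ref{RT}(1) it respects (K1)--(K3). A copy of $\Theta_r$ as in (K4) can be drawn in a collar of the inner circle. It is then juxtaposed with the rest of $D^\circ$, and multiplies $\Phi(D)$ by the scalar $\Phi(\Theta_r)$. Thus, after extending scalars to $\Q(t)$, the map $\Phi$ is defined on $K(k,n)$. It is semilinear for $\rho_N$, extended by $q_r\mapsto\Phi(\Theta_r)$.

Suppose that $\sum c_{\alpha,b}\,q^\alpha b=0$ is a finite relation, where $c_{\alpha,b}\in\Lambda$, the $q^\alpha$ are monomials in $q_1,\dots,q_\ell$, and $b$ runs over the standard family. Then
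\[
\sum\rho_N(c_{\alpha,b})\,\Phi_{\alpha,b}=0,\qquad\text{where}\quad
\Phi_{\alpha,b}=\Phi(b)\prod_r\Phi(\Theta_r)^{\alpha_r}.
\]
We claim that the $\Phi_{\alpha,b}$ are linearly independent over $\Q(t)$ when $N\ge p+\ell$. This will give $\rho_N(c_{\alpha,b})=0$ for all large $N$, and hence $c_{\alpha,b}=0$. The coordinates of the $\Phi_{\alpha,b}$ lie in $\Z[t^{\pm1}]$, and a minor that is non-zero at $t=1$ is non-zero. So it suffices to prove independence at $t=1$.

\emph{The value at $t=1$.} By Theorem~\ref{RT}(3), the strands of $D$ now contribute independently. Orient a strand, and let $w$ be its algebraic intersection number with the cut. A closed strand contributes
\[
\sigma_w=\sum_{a=1}^N(h_a^w+h_a^{-w}),
\]
so that $\Phi(\Theta_r)=\sigma_r$. An arc contributes $\sum_ah_a^w\,v_a\otimes v_{-a}$, placed in the tensor positions of its two endpoints.

Fix a connector $d$ and number its strands $1,\dots,p$. Consider the basis tensor that has $v_s$ and $v_{-s}$ at the two ends of strand $s$, for every $s$. Its coefficient in $\Phi_{\alpha,b}$ is zero unless $b$ has connector $d$. For $b=X^\mu T_dX^\nu$ the coefficient is
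\begin{equation}\label{mono}
h_1^{w_1}\cdots h_p^{w_p}\,\sigma_1^{\alpha_1}\cdots\sigma_\ell^{\alpha_\ell},
\end{equation}
where $w_s$ is the exponent at the marked end of strand $s$, up to a sign that does not depend on $\mu$ or $\nu$. Now $h_a^r+h_a^{-r}$ is a monic polynomial of degree $r$ in $h_a+h_a^{-1}$. So $\sigma_1,\dots,\sigma_\ell$ differ by a unitriangular affine substitution over $\Q(h_1,\dots,h_p)$ from the first $\ell$ power sums of the $N-p\ge\ell$ variables $h_a+h_a^{-1}$, $a>p$. They are therefore algebraically independent over that field. Hence the monomials \eqref{mono} are linearly independent, which proves the claim.
\end{proof}

The case $k=n=0$, over the generic ring, is the Kauffman case of Turaev's theorem \cite{T3}.

\section{Isomorphism of affine BMW and Kauffman tangle algebras}

\subsection{A basis of factored tangles}
Call a strand \emph{through} if it joins the top to the bottom. A $(k,n)$-connector with $l$ through strands factors uniquely as $ab$. Here $b$ is a $(k,l)$-connector with $l$ through strands, and $a$ is an $(l,n)$-connector with $l$ through strands, no two of which cross. Choose reduced diagrams $T'_a$ and $T''_b$ for all such $a$ and $b$. When $b$ is a permutation, take for $T''_b$ the corresponding braid $G_w=\varphi(g_w)$. Each product $T'_aT''_b$ is reduced, because two through strands can cross only in the upper half and every other strand lies in one half.

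Let $\cU(l,n)$ be the family of all $X^\mu T'_a$, with $\mu$ supported on the initial points of the strands of $a$ that have both ends at the bottom. Let $\cV(k,l)$ be the family of all $T''_bX^\nu$, with $\nu$ supported on the initial points of the strands of $b$. By Theorem~\ref{basis},
\begin{equation}\label{factored}
\{\,uv:\ l\le\min(k,n),\ u\in\cU(l,n),\ v\in\cV(k,l)\,\}\quad\text{is a basis of }K(k,n).
\end{equation}
Note that $\cU(n,n)=\{1\}$ and $\cV(n,n)=\{G_wX^\nu:w\in\mathfrak S_n,\ \nu\in\Z^n\}$.

\subsection{Lifting tangles to $\W_n$}
In this subsection we let $n\ge2$ and assume that $\varphi:\W_{n-1}\to\KT_{n-1}$ is an isomorphism. Write $e,\ca,\cu$ for $e_{n-1},\ca_{n-1},\cu_{n-1}$.

\begin{lemma}\label{halves}
The map $\varphi$ restricts to bijections
\[
\W_ne\to K(n-2,n)\,\cu\qquad\text{and}\qquad e\W_n\to\ca\,K(n,n-2).
\]
\end{lemma}

\begin{proof}
Consider the maps
\[
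\W_{n-1}\to\W_ne\to K(n-2,n)\,\cu,\qquad a\mapsto ae\mapsto(\varphi(a)\otimes1)\,\ca\,\cu,
\]
where $\otimes1$ adds a vertical strand on the right. The first map is onto, by Proposition~\ref{ideal}. The composite is a succession of three bijections. The first is $\varphi:\W_{n-1}\to\KT_{n-1}$. The second is $T\mapsto(T\otimes1)\ca$, from $\KT_{n-1}$ to $K(n-2,n)$, which bends the last top endpoint down and is undone by bending it up again. The third is right multiplication by $\cu$, which is injective because $\cu\ca=\delta$. So both maps are bijective. The second assertion is proved in the same way, with top and bottom exchanged.
\end{proof}

For $l=n-2,n-4,\dots$, with $l\ge0$, put
\[
\iota_l=\ca_{n-1}\ca_{n-3}\cdots\ca_{l+1},\qquad
\pi_l=\delta^{-(n-l)/2}\,\cu_{l+1}\cdots\cu_{n-3}\cu_{n-1}.
\]
Then $\iota_l\in K(l,n)$, $\pi_l\in K(n,l)$ and $\pi_l\iota_l=1$. Let $u\in K(l,n)$ and $v\in K(n,l)$. By Lemma~\ref{halves}, there are unique elements $L(u)\in\W_ne$ and $R(v)\in e\W_n$ with
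\[
\varphi(L(u))=u\pi_l,\qquad\varphi(R(v))=\iota_lv .
\]
Define the \emph{bracket of level $l$} by
\[
[u,v]=L(u)R(v)\in\W_n .
\]
It is bilinear, and $\varphi([u,v])=uv$. At level $n-2$ the maps $L$ and $R$ are onto $\W_ne$ and $e\W_n$. So the brackets span $J_n=\W_ne\W_n$.

\begin{lemma}\label{lift}
\mbox{}
\begin{enumerate}
\item $[ua,v]=[u,av]$ for $u\in K(l,n)$, $a\in K(j,l)$, $v\in K(n,j)$, whenever both brackets are defined.
\item $J_n$ is spanned by the $[u,v]$ with $l<n$, $u\in\cU(l,n)$ and $v\in\cV(n,l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{halves}, $\iota_la\pi_j$ has a preimage in $\W_ne$. Multiplying it on the left by $\delta^{-1}e$, we get a preimage $\tilde a\in e\W_ne$. Then $L(u)\tilde a$ lies in $\W_ne$ and maps to $ua\pi_j$, while $\tilde aR(v)$ lies in $e\W_n$ and maps to $\iota_lav$. By uniqueness, $L(u)\tilde a=L(ua)$ and $\tilde aR(v)=R(av)$. So both brackets equal $L(u)\tilde aR(v)$.

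(2) We use induction on the level, and consider a bracket $[u,v]$ of level $l$ modulo brackets of lower level. By \eqref{factored}, $u$ is a linear combination of products $u_0v_0$ with $u_0\in\cU(j,n)$ and $j\le l$. Since $[u_0v_0,v]=[u_0,v_0v]$, we may assume that $u\in\cU(l,n)$. Next, $v$ is a linear combination of products $u_1v_1$ with $u_1\in\cU(j,l)$, $v_1\in\cV(n,j)$ and $j\le l$. If $j<l$, then $[u,u_1v_1]=[uu_1,v_1]$ has lower level. If $j=l$, then $u_1=1$ and the bracket has the required form.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Goodman--Hauschild]\label{main}
For every ground ring $S$ and every $n\ge0$:
\begin{enumerate}
\item $\varphi:\W_n\to\KT_n$ is an isomorphism.
\item $\KT_n$ is a free $S$-module with basis $\mathcal B$.
\item $\W_n$ is a free $S$-module with basis
$\{x^\mu\varphi^{-1}(T_d)x^\nu:X^\mu T_dX^\nu\in\mathcal B\}$.
\end{enumerate}
\end{theorem}

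\begin{proof}
Statement (2) is a case of Theorem~\ref{basis}, and (3) follows from (1) and (2). We prove (1) by induction on $n$. For $n\le1$ it follows from (2), since $\W_0=S$ and $\W_1=S[x_1^{\pm1}]$. Let $n\ge2$. By Lemmas~\ref{hecke}(1) and~\ref{lift}(2), $\W_n$ is spanned by the elements $g_wx^\nu$ together with the brackets $[u,v]$ for $l<n$, $u\in\cU(l,n)$, $v\in\cV(n,l)$. Their images are the elements $G_wX^\nu$ and $uv$. These are exactly the members of the basis \eqref{factored} of $\KT_n$, each occurring once. Hence $\varphi$ is an isomorphism.
\end{proof}

Let $W_n$ be the ordinary BMW algebra, defined by omitting $x_1$ and the relations that involve it. Let $\mathrm{KT}_n$ be the algebra of ordinary tangles modulo (K1)--(K3).

\begin{corollary}[Morton--Wassermann]
The natural map $W_n\to\mathrm{KT}_n$ is an isomorphism. In particular, the elements $\varphi^{-1}(T_d)$ in Theorem~\ref{main} may be computed in $W_n$.
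\end{corollary}

\begin{proof}
Take $q_r=\delta$ for all $r$. Then $x_1\mapsto1$ defines a left inverse of $W_n\to\W_n$, and erasing the flagpole defines a left inverse of $\mathrm{KT}_n\to\KT_n$. These four maps commute with $\varphi$. So $W_n\to\mathrm{KT}_n$ is a retract of an isomorphism, and is itself an isomorphism.
\end{proof}

\end{document}
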